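\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathrm{Rm}}
\DeclareMathOperator{\Hess}{Hess}

\title[M\"obius rigidity and X-ray transform]{M\"obius Rigidity and X-Ray
Transform for Asymptotically Symmetric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the M\"obius rigidity problem for manifolds of bounded geometry and
dimension at least three whose curvature approaches that of a rank one
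symmetric space at some exponential rate. We also show that the renormalized
distances between nearby points at infinity determine the metric near infinity,
whatever the geometry of the interior. This applies to asymptotically complex
hyperbolic metrics, such as the Bergman metric of a strictly pseudoconvex domain.
\end{abstract}

\maketitle

\section{Introduction}

The M\"obius rigidity problem asks whether a negatively curved space is
determined by the cross-ratio on its boundary at infinity. In this paper we
treat this problem, its localization near infinity and its linearization, for
manifolds modelled at infinity on a symmetric space of rank one.

Let $(M,g)$ be a smooth, complete, connected, non-compact Riemannian manifold of
dimension $n\geq3$. We call it \emph{funnelled} if the curvature tensor $\Rm$
and each of its covariant derivatives are bounded, and if there is a compact
domain $K$ with smooth strictly convex boundary such that
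\begin{itemize}
\item the sectional curvature is at most $-\kappa^2<0$ outside $K$;
\item the outward normal geodesics $c_\xi$, $\xi\in\pl K$, define a
diffeomorphism $(t,\xi)\mapsto c_\xi(t)$ from $[0,\infty)\times\pl K$ to
$M\setminus\operatorname{int}K$.
\end{itemize}
Such a $K$ is an essential subset in the sense of \cite{BM}. No condition is
imposed on the curvature or topology of $K$. We set $r=d(\cdot,K)$ and identify
the boundary at infinity $\pl_\infty M$ with $\pl K$.

Let $(\hh,o)$ be a pointed rank one symmetric space of non-compact type, scaled
so that its largest sectional curvature is $-1$. A funnelled manifold is
\emph{asymptotically symmetric} with model $\hh$ if there are $a,C>0$ and linear
isometries $A_x:T_o\hh\to T_xM$ such that
\begin{equation}\label{AS}
|A_x^*\Rm-\Rm_{\hh}|+|\nabla\Rm(x)|\leq Ce^{-ar(x)},\qquad x\in M.
\end{equation}
The rate $a$ may be arbitrarily small, and no compactification is assumed to
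exist. For the relation between such conditions and the structure at infinity,
see \cite{Biq,BM,Pi}. Examples are the asymptotically hyperbolic metrics, the
asymptotically complex hyperbolic metrics of \cite{EMM}, and, after scaling, the
Bergman and Cheng--Yau metrics of smoothly bounded strictly pseudoconvex domains
in $\mathbb C^m$, $m\geq2$; see \cite{Fe,CY,Zi}.

For $\tau>0$, let $\cO_\tau$ be the class of smooth tensors $T$, defined near
infinity, such that $|\nabla^kT|\leq C_ke^{-\tau r}$ for all $k\geq 0$. Let
$\cO_\infty=\bigcap_\tau\cO_\tau$. The X-ray transform of a symmetric $2$-tensor
$f$ along a unit speed geodesic $\gamma$ is
\[
If(\gamma)=\int_\rr f(\dot\gamma(t),\dot\gamma(t))\,dt.
\]
It vanishes on $Dq$ for every $1$-form $q\in\cO_\tau$, where $D$ is the
symmetrized covariant derivative. We begin with a support theorem.

\begin{theo}\label{support}
Let $(M,g)$ be asymptotically symmetric, and let $f\in\cO_\tau$ be a symmetric
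$2$-tensor, with $\tau>0$. If $If(\gamma)=0$ for all geodesics $\gamma$ avoiding
some compact set, then $f=Dq$ near infinity for a $1$-form $q\in\cO_\tau$.
\end{theo}

Tensor tomography with data on all geodesics was studied by
Graham--Guillarmou--Stefanov--Uhlmann \cite{GGSU} on asymptotically hyperbolic
manifolds, and by Lehtonen--Railo--Salo \cite{LRS} on Cartan--Hadamard
manifolds. With data near infinity only, Eptaminitakis--Graham \cite{EG} proved
injectivity for functions near a boundary point, for asymptotically hyperbolic
metrics that are even modulo $O(\rho^5)$. Their proof uses a projective
compactification, which is particular to the real hyperbolic model.

We turn to the nonlinear problem. The \emph{renormalized distance} between two
distinct points $\xi,\eta\in\pl_\infty M$ is
\[
\ell(\xi,\eta)=\lim_{t\to\infty}\big(d(c_\xi(t),c_\eta(t))-2t\big).
\]
If $(M',g')$ is a second funnelled manifold, a homeomorphism
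$\phi:\pl_\infty M\to\pl_\infty M'$ is \emph{M\"obius} if there is a continuous
function $\omega$ such that
\begin{equation}\label{mob}
\ell'(\phi(\xi),\phi(\eta))=\ell(\xi,\eta)+\omega(\xi)+\omega(\eta)
\end{equation}
for all $\xi\neq\eta$. Equivalently, $\phi$ preserves the logarithmic
cross-ratio
$\ell(\xi_1,\xi_2)+\ell(\xi_3,\xi_4)-\ell(\xi_1,\xi_3)-\ell(\xi_2,\xi_4)$, which
does not depend on $K$. We call $\phi$ \emph{locally M\"obius} if \eqref{mob}
holds for $(\xi,\eta)$ in some neighborhood of the diagonal. Our main result is
the following.

\begin{theo}\label{local}
Let $(M,g)$ be asymptotically symmetric, and let $(M',g')$ be a funnelled
manifold whose sectional curvatures satisfy
\begin{equation}\label{CB}
\sec_{g'}\leq-1+Ce^{-ar'}
\end{equation}
for some $a,C>0$. Then every locally M\"obius homeomorphism
$\pl_\infty M\to\pl_\infty M'$ is induced by a Riemannian isometry between
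neighborhoods of infinity.
\end{theo}

Every asymptotically symmetric manifold satisfies \eqref{CB}. A local isometry
between complete, simply connected, real-analytic manifolds extends globally
\cite[Ch.~VI, Cor.~6.4]{KN}, so we obtain:

\begin{corr}
If in addition both manifolds in Theorem~\ref{local} are real-analytic and
simply connected, then the existence of a locally M\"obius homeomorphism implies
that they are isometric.
\end{corr}

This covers the Bergman and Cheng--Yau metrics of all simply connected, smoothly
bounded, strictly pseudoconvex domains. In the smooth category we prove:

\begin{theo}\label{global}
Let $(M,g)$ and $(M',g')$ be as in Theorem~\ref{local}, and assume that $M$ is
simply connected with non-positive curvature. Then every M\"obius homeomorphism
$\pl_\infty M\to\pl_\infty M'$ is induced by an isometry $M\to M'$.
\end{theo}

Bourdon \cite{Bo} proved that a M\"obius embedding of $\pl_\infty\hh$ into the
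boundary of a CAT$(-1)$ space extends to an isometric embedding. For proper,
geodesically complete CAT$(-1)$ spaces, Biswas \cite{Bi1} showed that a M\"obius
homeomorphism extends to a $(1,\log2)$-quasi-isometry; see also \cite{IM}. The
preprints \cite{Bi2,Bi3} concern compactly supported deformations and surfaces.
It is asserted in \cite{Bi2} that the defect of the circumcenter extension is
constant. That assertion, which we do not use, would give another approach to
Theorem~\ref{global} when both manifolds are CAT$(-1)$, but not to
Theorem~\ref{local}. The general problem contains the marked length spectrum
conjecture, about which we prove nothing.

In the asymptotically real hyperbolic case, renormalized lengths are known to
determine the Taylor series of the metric at the conformal boundary \cite{GGSU}.
Rigidity is known for negatively curved surfaces by Lefeuvre \cite{Le}, and
within a conformal class by Humbert--Mu\~noz-Thon \cite{HM}. For asymptotically
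complex hyperbolic metrics, Guillarmou--S\'a Barreto \cite{GS} studied the
inverse problem for the scattering operator of the Laplacian. We know of no
earlier result that recovers such a metric near infinity from renormalized
distances.

The proof of Theorem~\ref{local} has three steps. First, a quantitative form of
Bourdon's argument gives a map $\psi$ with $\psi^*g'-g\in\cO_\tau$ for some small
$\tau$. Next we raise $\tau$ to infinity. As in \cite{GGSU}, this is done one
order at a time with geodesics that stay near infinity. Since we have no Taylor
series, we use a stability estimate on totally geodesic planes of the model; the
reduction to such planes is classical on symmetric spaces \cite{He}. Finally we
prove a weighted estimate for $I$, which turns vanishing to infinite order into
vanishing. Its weight and scaling come from the work of Uhlmann--Vasy
\cite{UV}, Stefanov--Uhlmann--Vasy \cite{SUV1,SUV2} and Vasy \cite{Va}. The
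nonlinearity is handled by a quadratic remainder and interpolation, a device used
in \cite{SU,GL}, together with an induction on the size of the weight.
Theorem~\ref{global} then follows from the lens rigidity theorem of \cite{SUV2}.

\section{Funnelled manifolds and their geodesics}

Throughout, $(M,g)$ is funnelled and $Z=\nabla r$. Geodesics have unit speed
unless stated otherwise, and $\gamma_v$ is the geodesic with initial velocity
$v$. The \emph{height} of a curve is the infimum of $r$ on it. The positive
constants $C,c$ may change from line to line.

\subsection{The distance to $K$}

\begin{lemm}\label{rbounds}
After decreasing $\kappa$, we have $\Hess r\geq\kappa(g-dr^2)$ and
$|\nabla^kr|\leq C_k$ outside $K$, for all $k\geq1$.
\end{lemm}

\begin{proof}
The Riccati equation for $S=\nabla Z$ gives $\kappa\leq S\leq C$ on $Z^\perp$.
Let $k\geq3$ and $T=\nabla^kr$. Differentiate $|dr|^2=1$ and commute
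derivatives. Modulo polynomials in $\nabla^jr$, $1\leq j<k$, and in derivatives
of $\Rm$, the contractions of $T$ with $Z$ vanish and
$\nabla_ZT=-\sum_{i=1}^kT(\dots,S\,\cdot,\dots)$. By induction, the tangential
part of $T$ satisfies $Z|T^{\tan}|\leq-k\kappa|T^{\tan}|+C_k$, so it is bounded.
\end{proof}

It follows that the radial projection $P_s:\{r\geq s\}\to\{r=s\}$ contracts
$Z^\perp$ by a factor $e^{-\kappa(r-s)}$ at least. Along a geodesic outside $K$
we have $\ddot r\geq\kappa(1-\dot r^2)$. If $\dot r(0)\geq0$, then
$\dot r(t)\geq\tanh\kappa t$, and the component of $\dot\gamma$ in $Z^\perp$ has
norm at most $1/\cosh\kappa t$. Integrating these bounds, we find an
\emph{endpoint} $\xi\in\pl_\infty M$ such that, for $t\geq0$,
\begin{equation}\label{escape}
r(\gamma(t))\geq r(\gamma(0))+\kappa^{-1}\log\cosh\kappa t,\qquad
d\big(\gamma(t),c_\xi(r(\gamma(t)))\big)\leq Ce^{-\kappa t}.
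\end{equation}
Moreover $r(\gamma(t))-t$ converges. If $v\in S_xM$, $|dr(v)|\leq1-\delta$ and
$r(x)$ is large, then $\gamma_v$ reaches its lowest point within time $C_\delta$.
Hence
\begin{equation}\label{transv}
r(\gamma_v(t))\geq r(x)+|t|-C_\delta,\qquad t\in\rr.
\end{equation}

A geodesic of height at least $s>0$ projects under $P_s$ to a curve of length at
most $C_0=\pi/\kappa$. So if $x,y$ are joined by a path made of $j$ geodesics of
height at least $s$, then $d(x,y)\leq r(x)+r(y)-2s+jC_0$. As $r$ is
$1$-Lipschitz,
\begin{equation}\label{high}
\text{every minimizing segment from $x$ to $y$ has height at least }s-jC_0.
\end{equation}

\subsection{Short geodesics}

\begin{lemm}\label{minim}
There is $R_0$ with the following properties.
\begin{itemize}
\item[(i)] A geodesic segment of height at least $R_0$ is the unique minimizing
curve between its ends.
\item[(ii)] Let $R\geq R_0$. A triangle whose vertices lie on a connected union
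of three geodesics of height at least $R$ satisfies the
$\mathrm{CAT}(-k^2)$ inequality, provided $\sec\leq-k^2$ on $\{r\geq R-C\}$.
\end{itemize}
\end{lemm}

\begin{proof}
We first show that the injectivity radius tends to infinity with $r$. Fix $l>0$.
A loop of length at most $l$ in $\{r\geq l+1\}$ lifts through the exponential map
at its base point, since this map is a non-contracting local diffeomorphism on
the ball of radius $l+1$. Whether the lift closes up is invariant under homotopy
through such loops. A loop of length at most $l$ based at $x$ is deformed, by
replacing $r$ with $\min(r,s)$, to a loop in $\{r=l+1\}$ of length at most
$le^{-\kappa(r(x)-2l-1)}$. If $r(x)$ is large, the lift of the latter closes up.
So there is no geodesic loop of length at most $l$ at $x$, and the claim follows.

Let $\gamma$ be a segment from $x$ to $y$ of large height $r_0$, and let $\sigma$
be a minimizing segment with the same ends, of height $r_1$. By \eqref{high},
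$r_1\geq r_0-C_0$. Suppose that $r_1\geq s:=r_0+2C_0$. Projecting $\sigma$ and
the two outer arcs of $\gamma$ by $P_s$, we see that the two points of $\gamma$
on $\{r=s\}$ are at distance at most $3C_0$. By \eqref{escape} the arc between
them has length in $[4C_0,4C_0+C]$, which contradicts the bound on the
injectivity radius. Thus $|r_1-r_0|\leq2C_0$. Both segments then stay within a
bounded distance of the path that descends radially from $x$ to level $r_0$,
crosses over, and ascends radially to $y$. If both are parametrized by $[0,1]$,
the function $d(\gamma(t),\sigma(t))$ is bounded by a uniform constant. It is
therefore below the injectivity radius, hence convex, hence zero. This proves
(i).

In (ii), the sides of the triangle and the segments from a vertex to the opposite
side have height at least $R-C$, by \eqref{high}. After increasing $R_0$ they are
unique, and so they vary continuously. Alexandrov's patchwork argument
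\cite[II.4.9]{BH} applies.
\end{proof}

A complete geodesic of height at least $R_0$ is called \emph{short}. Define the
Busemann functions $b_\xi(x)=\lim_{t\to\infty}(d(x,c_\xi(t))-t)$. For all $x,y$,
\begin{equation}\label{buse}
\ell(\xi,\eta)\leq b_\eta(x)+d(x,y)+b_\xi(y).
\end{equation}
By \eqref{escape}, $b_\xi$ decreases at unit speed along any minimizing ray with
endpoint $\xi$. Likewise, equality holds in \eqref{buse} when $x,y$ lie in this
order on a minimizing geodesic from $\eta$ to $\xi$. For a short geodesic from
$\eta$ to $\xi$, with height $R$ and lowest point $x$, \eqref{escape} gives
\begin{equation}\label{lR}
b_\xi(x)=-R+O(1),\qquad b_\eta(x)=-R+O(1),\qquad\ell(\xi,\eta)=-2R+O(1).
\end{equation}

Let $\xi\ne\eta$. If a minimizing segment from $c_\eta(t)$ to $c_\xi(t)$ has
height $s>0$, then $d_{\pl K}(\xi,\eta)\leq C_0e^{-\kappa s}$. These segments
therefore meet a fixed compact set as $t\to\infty$. So $\ell(\xi,\eta)$ is
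finite, and a subsequence converges to a minimizing geodesic from $\eta$ to
$\xi$, of height at least $-\ell(\xi,\eta)/2$. Projecting it gives, for $s>0$,
\begin{equation}\label{close}
\ell(\xi,\eta)\leq-2s\quad\Longrightarrow\quad
d(c_\xi(s),c_\eta(s))\leq C_0,\quad d_{\pl K}(\xi,\eta)\leq C_0e^{-\kappa s}.
\end{equation}
Conversely $\ell(\xi,\eta)\leq d(c_\xi(s),c_\eta(s))-2s$, so $\ell\to-\infty$
uniformly at the diagonal. Nearby points at infinity are thus joined by a short
geodesic. It is unique: two such geodesics stay uniformly close by
\eqref{escape} and \eqref{lR}, so the distance from one to the other is convex,
and it tends to zero at both ends.

By Lemmas~\ref{rbounds} and \ref{minim}, $M$ and the level sets of $r$ have
uniformly bounded geometry. We shall often use \emph{interpolation} in the
following form. If $|\nabla^kT|\leq C_kA$ for all $k$ and $|T|\leq\eps A$ on a
ball of fixed radius, or on a set $\{r\geq R\}$, then
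$|\nabla^kT|\leq C_{k,\theta}\,\eps^\theta A$ on the same set, for every
$\theta<1$. The constants do not depend on the ball or on $R$.

A unit vector $v$ is \emph{admissible} if $|dr(v)|\leq3/4$. A geodesic segment of
length at most $1$ is admissible if all its tangent vectors are. At each $x$ with
$r(x)$ large, choose an orthonormal basis with $dr(e_i)=n^{-1/2}$, and put
\begin{equation}\label{pi}
p_i=\exp_x(\lambda e_i),\qquad1\leq i\leq n.
\end{equation}
We fix $0<\lambda'\ll\lambda\ll1$, independent of $x$, so that the segments
$[p_i,p_j]$ and $[z,p_i]$, $z\in B(x,\lambda')$, are admissible with room to
spare. We also arrange that the functions $d(\cdot,p_i)$ are coordinates on
$B(x,\lambda')$, with uniform bounds.

\subsection{Comparison with the model}\label{model}

We recall some properties of the hyperbolic space $\hh$ over
$\ff$, the reals, complex numbers, quaternions or octonions
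\cite[\S19]{Mo}. Each non-zero $v\in T_o\hh$ lies in a unique $\ff$-line $\ff v$,
whose orthogonal complement is an orthogonal sum of $\ff$-lines. Since $n\geq3$,
this complement has real dimension at least $2$. If $w\perp\ff v$, then $v$ and
$w$ span a \emph{real plane}, tangent to a totally geodesic surface of curvature
$-1$. Any two orthogonal vectors of a real plane lie in orthogonal $\ff$-lines.
A $2$-plane contained in an $\ff$-line is tangent to a totally geodesic surface
of curvature $-4$. We call planes of these two kinds \emph{special}.

When $M$ is asymptotically symmetric, we carry these notions to $T_xM$ by $A_x$.
For a unit vector $w\perp\ff Z$, put $\Lambda_w=\ff(Z+w)$. The components of $Z$
in $\Lambda_w$ and $\Lambda_w^\perp$ are $(Z\pm w)/2$. Thus
\begin{equation}\label{Lambda}
|dr(v)|\leq1/\sqrt2\quad\text{for all unit vectors }
v\in\Lambda_w\cup\Lambda_w^\perp,
\end{equation}
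with equality only for multiples of $Z\pm w$.

\begin{lemm}\label{compare}
Assume \eqref{AS}. There is $\eps_0>0$ such that the following holds if
$R=r(x)$ is large and $L=\eps_0R$. Identify $B(o,4L)\subset\hh$ with $B(x,4L)$ by
$\exp_x\circ A_x\circ\exp_o^{-1}$. Then $\|g-g_\hh\|_{C^1}\leq e^{-aR/4}$.
Geodesics of the two metrics with the same unit initial vector over $B(o,L)$ stay
$e^{-aR/8}$-close, together with their velocities, for $|t|\leq2L$.
\end{lemm}

\begin{proof}
In a parallel frame along a geodesic from $x$, the tensor $\Rm$ differs from the
constant tensor $\Rm_\hh$ by at most $Ce^{-aR+CL}$. Gronwall's inequality for the
Jacobi equation gives a bound of the same form for $|g-g_\hh|$. The second
derivatives of $g-g_\hh$ are $O(e^{CL})$, by bounded geometry. Hence its first
derivatives are $O(e^{-aR/2+CL})$. Apply Gronwall's inequality to the geodesic
equations, and take $\eps_0$ small.
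\end{proof}

\section{X-ray transform near infinity}

For a decaying symmetric $2$-tensor $f$ and a unit vector $v$, we write
$If(v)=If(\gamma_v)$ and
\[
u_f(v)=-\int_0^\infty f(\dot\gamma_v,\dot\gamma_v)\,dt.
\]
If $f=Dq$, then $u_f(v)=q(v)$ is linear in $v$. We first prove an approximate
converse.

\subsection{The hyperbolic plane}

The identity \eqref{hamaker} below is a tensor version of a formula of
Hamaker--Smith--Solmon--Wagner \cite{HSSW}.

\begin{lemm}\label{plane}
For each $b>0$ there are $C,\theta>0$ with the following property. Let $f$ be a
smooth compactly supported symmetric $2$-tensor on a hyperbolic plane of
curvature $-1$ or $-4$. Assume that $|f|+|\nabla f|\leq e^{-bd(o,\cdot)}$ and
$|If|\leq\eps\leq1$. Then there is a linear form $q$ such that
$|u_f(v)-q(v)|\leq C\eps^\theta$ for all unit vectors $v$ at $o$.
\end{lemm}

\begin{proof}
By scaling we may assume that the curvature is $-1$. Two unit vectors over
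$B(o,1)$ at distance $\delta$ are at distance at most $C\delta e^{|t|}$ after time
$t$. Splitting the integrals at $|t|=\frac12\log(1/\delta)$ shows that $u_f$ and
$If$ are H\"older continuous over $B(o,1)$, with exponent and norm depending only
on $b$.

Use the Klein model centered at $o$, and set $F=(1-|z|^2)f$ and
$e_\alpha=(\cos\alpha,\sin\alpha)$. On the chord $z=se_\alpha^\perp+te_\alpha$,
hyperbolic arclength is $\sqrt{1-s^2}\,(1-|z|^2)^{-1}dt$. So the Euclidean
integral $E(\alpha,s)=\int F(e_\alpha,e_\alpha)\,dt$ over this chord equals
$\sqrt{1-s^2}\,If$. Also
\[
u(\beta):=u_f(e_\beta)=-\int_0^1F_{\varrho e_\beta}(e_\beta,e_\beta)\,d\varrho.
\]
Put $J(\alpha)=\mathrm{p.v.}\int E(\alpha,s)s^{-1}ds$. The H\"older bound near
$s=0$ and the bound $|E|\leq\eps$ give $|J|\leq C\eps^{1/2}$. In polar
coordinates $z=\varrho e_\beta$ we have $s=\varrho\sin(\beta-\alpha)$, and so
\[
J(\alpha)=\int_0^1\mathrm{p.v.}\int_0^{2\pi}
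\frac{F_{\varrho e_\beta}(e_\alpha,e_\alpha)}{\sin(\beta-\alpha)}
\,d\beta\,d\varrho.
\]
In the frame $(e_\beta,e_\beta^\perp)$,
\[
\frac{F(e_\alpha,e_\alpha)}{\sin(\beta-\alpha)}
=\frac{F_{11}}{\sin(\beta-\alpha)}
+(F_{22}-F_{11})\sin(\beta-\alpha)-2F_{12}\cos(\beta-\alpha).
\]
Hence there are constants $A,B$ such that
\begin{equation}\label{hamaker}
J(\alpha)=-\mathrm{p.v.}\int_0^{2\pi}\frac{u(\beta)\,d\beta}{\sin(\beta-\alpha)}
+A\cos\alpha+B\sin\alpha.
\end{equation}
For odd $k$, the singular integral multiplies $e^{ik\beta}$ by
$2\pi i\operatorname{sgn}k$. The even part of $u$ is $-If/2$. Thus $u$ differs
from its first harmonics by $O(\eps^{1/2})$ in $L^2$. The H\"older bound turns
this into a uniform estimate $O(\eps^\theta)$.
\end{proof}

\subsection{Improving the decay}

\begin{prop}\label{gain}
Let $M$ be asymptotically symmetric and $\tau_0>0$. There is $c_0>0$ such that
the following holds for all $\tau\geq\tau_0$. If $f\in\cO_\tau$ and
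$|If(\gamma)|\leq Ce^{-(\tau+\tau_0)R}$ for all short geodesics of large height
$R$, then $f-Dq\in\cO_{\tau+c_0}$ for some $1$-form $q\in\cO_\tau$.
\end{prop}

\begin{proof}
In this proof, the constants $C$ may depend on $f$ and $\tau$, but the exponents
$c,c_1$ do not. Fix $x$ with $R=r(x)$ large, and use the identification of
Lemma~\ref{compare}. Extend $U=e^{\tau R}u_f|_{S_xM}$, where it is defined, to be
positively homogeneous of degree one.

\emph{Step 1: special planes.} Let $P\subset T_xM$ be a special plane whose unit
vectors satisfy $|dr|\leq1-\delta$, for a fixed $\delta>0$. Let
$\hh_P\subset\hh$ be the corresponding totally geodesic surface. Its radial
geodesics are geodesics of $g$, so \eqref{transv} gives
\begin{equation}\label{onplane}
r\geq R+d(o,\cdot)-C\quad\text{on }\hh_P\cap B(o,4L).
\end{equation}
Let $f_P$ be the restriction of $e^{\tau R}f$ to $\hh_P$, cut off between the
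radii $L$ and $L+1$. Then $|f_P|+|\nabla f_P|\leq Ce^{-\tau_0d(o,\cdot)}$.

We claim that $|If_P(\sigma)|\leq Ce^{-cR}$ for every geodesic $\sigma$ of
$\hh_P$. Let $\sigma(0)$ be the point closest to $o$. If
$d(o,\sigma(0))\geq L/2$, the integral is $O(e^{-\tau_0L/2})$. Otherwise let
$\pm T$ be the times at which $\sigma$ leaves $B(o,L)$, and let $\gamma$ be the
$g$-geodesic with $\dot\gamma(0)=\dot\sigma(0)$. By \eqref{onplane} and
Lemma~\ref{compare}, $r\circ\gamma\geq R-C$ on $[-T,T]$, and
\[
r(\gamma(\pm T))\geq R+L-C>R+L/2\geq r(\gamma(0)).
\]
By convexity, $\gamma$ moves outward beyond the times $\pm T$. So it is short, of
height at least $R-C$, and $e^{\tau R}If(\gamma)=O(e^{-\tau_0R})$. The two tails
$|t|\geq T$ contribute $O(e^{-\tau_0L})$, both to this integral and to
$If_P(\sigma)$. On $[-T,T]$ the two integrals differ by $O(e^{-aR/8})$. This
proves the claim.

We also have $U=u_{f_P}+O(e^{-\tau_0L})$ on the unit circle of $P$. By
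Lemma~\ref{plane}, $U|_P$ is linear up to an error $O(\eps|v|)$, where
$\eps=e^{-c_1R}$ and $0<c_1\leq\tau_0$.

\emph{Step 2: a linear form at $x$.} Take a unit vector $w\perp\ff Z$, and
decompose $\Lambda_w^\perp$ into orthogonal $\ff$-lines. Choose an orthonormal
basis of $\Lambda_w$ and of each of these lines. Let $q^w$ be the linear form
that agrees with $U$ on the resulting basis. The hypothesis on $If$ gives
$U(-v)=-U(v)+O(\eps)$ for the basis vectors. Now add components one at a time,
first within each $\ff$-line and then across the lines in $\Lambda_w^\perp$. Each
addition takes place in a special plane, and Step 1 applies to it by
\eqref{Lambda}. Thus $U=q^w+O(\eps|v|)$ on $\Lambda_w\cup\Lambda_w^\perp$.

Any other unit vector $v$ lies in the real plane spanned by its components in
$\Lambda_w$ and $\Lambda_w^\perp$. By the equality case in \eqref{Lambda}, this
plane is close to containing $Z$ only if it is close to
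$\operatorname{span}(Z,w)$. So $U(v)=q^w(v)+O(\eps)$ whenever $v$ has distance at
least $1/4$ from $\operatorname{span}(Z,w)$.

Apply this to two orthonormal vectors $w_1,w_2\perp\ff Z$. Both estimates hold on
a fixed cap around $(w_1+w_2)/\sqrt2$, so $q^{w_1}-q^{w_2}=O(\eps)$. For every
admissible $v$, at least one of them holds. We have found a linear form $q_x$ on
$T_xM$ such that
\begin{equation}\label{rough}
|q_x|\leq Ce^{-\tau r(x)},\qquad
u_f(v)=q_x(v)+O(e^{-(\tau+c_1)r(x)})\quad\text{for admissible }v.
\end{equation}
No regularity in $x$ is claimed.

\emph{Step 3: smoothing.} For an admissible segment $[y,z]$ with initial and
final velocities $v,v'$, \eqref{rough} gives
\begin{equation}\label{segment}
\int_{[y,z]}f=u_f(v')-u_f(v)=q_z(v')-q_y(v)+O(e^{-(\tau+c_1)r(y)}).
\end{equation}
With $p_i$ as in \eqref{pi}, define a $1$-form $q^{(x)}$ on $B(x,\lambda')$ by
\[
q^{(x)}_z(v_i)=q_{p_i}(v_i')-\int_{[z,p_i]}f,\qquad1\leq i\leq n,
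\]
where $v_i,v_i'$ are the initial and final velocities of $[z,p_i]$. This form is
smooth, and all its derivatives are $O(e^{-\tau r(x)})$. By \eqref{segment} it
differs from $q_z$ by $O(e^{-(\tau+c_1)r(x)})$. A uniform partition of unity
gives $\tilde q\in\cO_\tau$ with $\tilde q-q=O(e^{-(\tau+c_1)r})$.

By \eqref{segment}, the integral of $f-D\tilde q\in\cO_\tau$ over any admissible
segment is $O(e^{-(\tau+c_1)r})$. Taking segments of length $e^{-c_1r/2}$, we get
$(f-D\tilde q)(v,v)=O(e^{-(\tau+c_1/2)r})$ for unit vectors with
$|dr(v)|\leq1/2$. These values control the whole quadratic form. By
interpolation, $f-D\tilde q\in\cO_{\tau+c_1/4}$.
\end{proof}

\subsection{A weighted estimate}

We say that $f$ is in \emph{normal gauge} if $f(Z,\cdot)=0$. In coordinates
$(r,Y)$ with $Y$ constant along the rays $c_\xi$, we have
$g=dr^2+g_{ij}dY^idY^j$ and
\begin{equation}\label{gauge}
(Dq)_{rr}=\pl_rq_r,\qquad
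2g^{ij}(Dq)_{rj}=\pl_r(g^{ij}q_j)+g^{ij}\pl_jq_r.
\end{equation}
Let $\Sigma=\{v\in SM:r\geq1/2,\ dr(v)=0\}$, with the Sasaki metric. It
parametrizes geodesics by their lowest points. The next result does not use
\eqref{AS}.

\begin{prop}\label{carleman}
Let $k=n+5$. There are $C,\tau_1$ such that, for all $\tau\geq\tau_1$ and all
$f\in\cO_\infty$ in normal gauge and supported in $\{r\geq2\}$,
\begin{equation}\label{carl}
\sup_Me^{\tau r}|f|\leq C\mathcal J,\qquad
\mathcal J:=\tau^{1/2}\sup_\Sigma\Big(e^{\tau r}\sum_{j\leq k}|\nabla^jIf|\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: rescaling.} Put $h=\tau^{-1/2}$. All bounds below are uniform for
small $h$. For $r(p)\geq1$, take normal coordinates $Y$ centered at $p$ on the
level set through $p$, extend them along the rays, and set
\[
x=(r-r(p))/h^2,\qquad y=Y/h.
\]
We use this chart for $|x|<c/h^2$ and $|y|<c/h$. The transition maps between such
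charts have bounded derivatives of every positive order. Affinely parametrized
geodesics satisfy
\begin{equation}\label{ode}
\ddot x=S_{ij}\dot y^i\dot y^j,\qquad
\ddot y^l=-h\Gamma^l_{ij}\dot y^i\dot y^j-2h^2S^l_j\dot x\dot y^j.
\end{equation}
Here $S$ and $\Gamma$ are the second fundamental form and the Christoffel symbols
of the level sets in the coordinates $(r,Y)$. The $g$-speed is the constant
$h(h^2\dot x^2+g_{ij}\dot y^i\dot y^j)^{1/2}$.

For a tensor $T$, let $\|T\|_j$ be the supremum over $r(p)\geq3/2$ of
$e^{\tau r(p)}$ times the $C^j$ norm of the components of $T$ on the unit ball of
the chart at $p$. Put $F=h^{-2}f$. Its only non-zero components are the $f_{ij}$,
so $\|F\|_0$ is comparable to the left side of \eqref{carl}. In Steps 2 to 4 we
prove
\begin{equation}\label{hypo}
\|F\|_1\leq C\mathcal N,\qquad\mathcal N:=\mathcal J+\|F\|_0.
\end{equation}

\emph{Step 2: a normal operator.} Fix $p$. In this step and the next, bounds in
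the chart at $p$ are understood to carry the factor $e^{-\tau r(p)}$. Let
$\chi\geq0$ be a smooth even function on the Euclidean sphere $S^{n-1}$ of
vectors $v=(\dot x,\dot y)$, positive on $\{\dot x=0\}$ and supported in
$\{|\dot x|\leq1/2\}$. For $z=(x,y)$ in a ball of fixed large radius, let
$e(z,s,v)=\exp_z(sv)$ and
\[
AF(z)=\int_{S^{n-1}}\chi(v)\,v\otimes v\int_\rr F(\pl_se,\pl_se)\,ds\,dv.
\]
These geodesics have $g$-speed comparable to $h$, and they reach their lowest
points for $|s|\leq C$, at level $r(p)+O(h^2)$. The lowest point depends smoothly
on $z$ with uniform bounds, by the implicit function theorem and
Lemma~\ref{rbounds}. The inner integral equals $h^{-2}If$ times the speed. Hence
$\|AF\|_{C^k}\leq C\mathcal J$.

Write $A=A_0+A_1$ by inserting $\beta(s)$ and $1-\beta(s)$, where $\beta$ is an
even cutoff equal to $1$ near $0$. We claim that
\begin{equation}\label{far}
\|A_1F\|_{C^k}\leq C\|F\|_0.
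\end{equation}
Along our geodesics, $h|\dot x|+|\dot y|$ is bounded. On this set, the
derivatives of positive order of the vector field \eqref{ode} are bounded, and a
geodesic stays in one chart for a unit of time. So the derivatives of $e$ of
orders $1$ to $k+2$, read in a chart at the point $e$, are $O(e^{C_1|s|})$, with
$C_1$ independent of $h$. The Riemannian Jacobian of $\exp_z$ is at least $1$,
because the curvature is negative. The Riemannian density is comparable to
$h^{n+1}$ in every chart. Therefore $|\det\pl_{(s,v)}e|\geq c|s|^{n-1}$.

Localize $F$ by a partition of unity on unit balls of the charts. For each
component $G$ of a localized piece,
\[
\pl_z(G\circ e)=V\cdot\pl_{(s,v)}(G\circ e),\qquad
V=(\pl_{(s,v)}e)^{-1}\pl_ze.
\]
We can thus integrate by parts in $(s,v)$ each time a derivative falls on $F$.
The resulting coefficients are $O(e^{C_2|s|})$, with $C_2$ independent of $h$. On
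the other hand, \eqref{escape} gives
\begin{equation}\label{weight}
\tau\big(r(e(z,s,v))-r(p)\big)\geq c\min(s^2,|s|/h)-C.
\end{equation}
For small $h$ the integrals converge uniformly, and \eqref{far} follows.

\emph{Step 3: ellipticity.} The operator $A_0$ is a classical pseudodifferential
operator of order $-1$, with uniform symbol bounds; see \cite{FSU} for this
standard computation. Its principal symbol is
\[
2\pi\int_{S^{n-1}}\delta(v\cdot\zeta)\,\chi(v)\,v^{\otimes4}\,dv.
\]
Since $n\geq3$, the hyperplane $\zeta^\perp$ meets $\{\dot x=0\}$ non-trivially.
A tensor in the kernel of the symbol therefore vanishes, as a quadratic form, on
an open subset of $\zeta^\perp$, and so on all of $\zeta^\perp$. It is then the
symmetric product of $\zeta$ with a covector. If its contraction with $\zeta$
also vanishes, it is zero. So the pair $(A_0,\operatorname{div})$ is uniformly
overdetermined elliptic, where $\operatorname{div}$ is the Euclidean divergence.

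Let $Q$ be a local parametrix of the elliptic operator $\operatorname{div}D$. Set
$q_p=Q\operatorname{div}F$ and $F_p=F-Dq_p$. The $C^0$ norm of $q_p$, the $L^2$
norm of $F_p$ and the $C^k$ norm of $\operatorname{div}F_p$ are all at most
$C\|F\|_0$. Integration by parts in $s$ gives
\[
A_0Dq_p=-\iint\chi(v)\,v\otimes v\,\beta'(s)\,q_p(\pl_se)\,ds\,dv,
\]
which has $C^k$ norm at most $C\|F\|_0$ by the proof of \eqref{far}. Thus
$\|A_0F_p\|_{C^k}\leq C\mathcal N$. By interior elliptic regularity,
$\|F_p\|_{H^{k-1}}\leq C\mathcal N$ on a smaller ball.

On overlaps we have $D(q_p-q_{p'})=F_{p'}-F_p$. Since $D$ is overdetermined
elliptic, $\|q_p-q_{p'}\|_{H^k}\leq C\mathcal N$ there. Glue the $q_p$ to a
$1$-form $q$ by a uniform partition of unity. The derivatives of the partition
multiply only differences $q_p-q_{p'}$, so Sobolev embedding yields
\[
F=Dq+F',\qquad\|q\|_0+\|F'\|_3\leq C\mathcal N.
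\]

\emph{Step 4: the gauge.} As $F$ is in normal gauge, \eqref{gauge} gives
\[
\pl_xq_x=-F'_{xx},\qquad
\pl_x(g^{ij}q_j)=-g^{ij}(2F'_{xj}+\pl_{y^j}q_x).
\]
Extend the chart at $p$ along the rays to all $x\geq-1$. At level $x$, the
matrices $g_{ij},g^{ij}$ and the changes to a standard chart have derivatives up
to order $4$ bounded by $Ce^{Ch^2x}$. This follows from Lemma~\ref{rbounds},
because the flow of $Z$ acts for time $h^2x$. The weight contributes a factor
$e^{-x}$. For small $h$ we can therefore integrate both equations from
$x=+\infty$ and differentiate under the integral sign. This bounds $q_x$ in
$C^3$, and then $q_j$ in $C^2$. So $\|q\|_2\leq C\mathcal N$, which proves
\eqref{hypo}.

\emph{Step 5: the limit $h\to0$.} If the proposition fails, there is a sequence
with $h\to0$, $\|F\|_0=1$ and $\mathcal J\to0$. Center the chart at a point $p$
where $e^{\tau r}|f|\geq c$. By \eqref{hypo}, a subsequence of $e^{\tau r(p)}F$
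converges locally uniformly on $\rr^n$ to a tensor
$F^\infty=F^\infty_{ij}dy^idy^j$, with
\[
F^\infty(0)\neq0,\qquad|F^\infty|\leq Ce^{-x}.
\]
We may also assume that $S_{ij}(p)$ converges to a positive definite matrix $S$.

Fix $y_0$ and a unit vector $w\in\rr^{n-1}$, and put $\alpha=S(w,w)/2>0$. By
\eqref{ode}, the geodesic with lowest point $(x,y_0+tw)$ and velocity $(0,w)$
converges to the parabola $s\mapsto(x+\alpha s^2,y_0+(t+s)w)$. By \eqref{weight}
and dominated convergence, the integral of $F^\infty$ over this parabola is zero.
So the bounded function $G(x,t)=e^xF^\infty_{(x,y_0+tw)}(w,w)$ satisfies
\[
\int_\rr G(x+\alpha s^2,t+s)\,e^{-\alpha s^2}ds=0,\qquad(x,t)\in\rr^2.
\]
This convolution has Fourier multiplier
\[
\int_\rr e^{-\alpha(1-i\mu)s^2+i\nu s}ds
=\Big(\frac{\pi}{\alpha(1-i\mu)}\Big)^{1/2}
\exp\Big(-\frac{\nu^2}{4\alpha(1-i\mu)}\Big).
\]
The multiplier is smooth, has bounded derivatives and never vanishes. Hence the
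tempered distribution $G$ is zero. As $y_0$ and $w$ are arbitrary,
$F^\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{support}]
Apply Proposition~\ref{gain} repeatedly, obtaining $1$-forms
$q_j\in\cO_{\tau+jc_0}$. Cut $q_j$ off to $\{r\geq R_j\}$, with $R_j\to\infty$
fast enough, and sum as in Borel's lemma. This reduces us to the case
$f\in\cO_\infty$. In coordinates coming from a finite atlas of $\pl K$, the
coefficients $g_{ij},g^{ij}$ and each of their derivatives grow at most
exponentially. Integrating \eqref{gauge} from infinity, we may thus assume that
$f$ is in normal gauge.

Cut $f$ off, without changing it on $\{r\geq R\}$ for some large $R$. Then $If$
vanishes on $\Sigma\cap\{r\geq R\}$. Proposition~\ref{carleman} gives
$|f|\leq C\sigma^{1/2}e^{\sigma(R-r)}$ for all large $\sigma$, so $f=0$ for
$r>R$.
\end{proof}

\section{Renormalized distance and rigidity near infinity}

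We now assume the hypotheses of Theorem~\ref{local}, and identify the two
boundaries by $\phi$. By invariance of domain, $\dim M'=n$. We subtract
$\omega(\xi)$ from $b'_\xi$, and $\omega(\xi)+\omega(\eta)$ from
$\ell'(\xi,\eta)$. Then $\ell'=\ell$ near the diagonal. The relations
\eqref{buse} and \eqref{lR} still hold in $M'$, and \eqref{close} holds with $s$
shifted by a constant.

If $\gamma$ is a short geodesic from $\eta$ to $\xi$ of large height $R$, let
$\hat\gamma$ be the short geodesic of $M'$ with the same endpoints. Since
$\ell'(\xi,\eta)=\ell(\xi,\eta)$, we can parametrize it so that
\begin{equation}\label{param}
b'_\xi(\hat\gamma(t))=b_\xi(\gamma(t)),\qquad
b'_\eta(\hat\gamma(t))=b_\eta(\gamma(t)).
\end{equation}
By \eqref{lR}, its height is $R+O(1)$, and the two geodesics reach their lowest
points at times that differ by $O(1)$.

\subsection{Approximate isometries}

\begin{defi}
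Let $0<\tau\leq\infty$. An \emph{approximate isometry of order $\tau$} is a
smooth map $\psi$ from a neighborhood of infinity in $M$ to $M'$ such that
\begin{itemize}
\item[(a)] $d'(\psi(c_\xi(t)),c'_\xi(t))$ is bounded, uniformly in $\xi$ and
large $t$;
\item[(b)] $f=\psi^*g'-g$ belongs to $\cO_\tau$;
\item[(c)] $b'_\xi(\psi(c_\xi(t)))+t\to0$ as $t\to\infty$, for every $\xi$.
\end{itemize}
\end{defi}

\begin{lemm}\label{shadow}
Assume that $\psi$ satisfies (a) and (b). Let $\gamma$ be a short geodesic of
large height, and let $\hat\gamma(p(t))$ be the point of $\hat\gamma$ closest to
$\psi(\gamma(t))$. Then $d'(\psi(\gamma(t)),\hat\gamma)\to0$ as $|t|\to\infty$,
and
\begin{equation}\label{pdot}
\int_\rr\big|\dot p-1-\tfrac12f(\dot\gamma,\dot\gamma)\big|\,dt
\leq C\int_\gamma\big(|f|^2+|\nabla f|^2\big).
\end{equation}
If $\psi$ also satisfies (c), then
\begin{equation}\label{quad}
|If(\gamma)|\leq C\int_\gamma\big(|f|^2+|\nabla f|^2\big).
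\end{equation}
\end{lemm}

\begin{proof}
Put $\sigma=\psi\circ\gamma$. By (a) and \eqref{escape},
$d'(\sigma(t),\hat\gamma(t))\leq C$. The covariant acceleration of $\sigma$ is
$O(|\nabla f|)$, and
$|\dot\sigma|=1+\frac12f(\dot\gamma,\dot\gamma)+O(|f|^2)$.

By Lemma~\ref{minim}, Fermi coordinates $(p,z)$ along $\hat\gamma$ are defined on
a tube containing $\sigma$. Let $\varrho=|z|$ be the distance to $\hat\gamma$.
Negative curvature gives $|dp|\leq1$. We claim that, on this tube,
\begin{equation}\label{hess}
\Hess\varrho^2(V,V)\geq c\,\big(\varrho^2+|V|-|dp(V)|\big)
\quad\text{if }\tfrac12\leq|V|\leq2.
\end{equation}
Where $\varrho$ is bounded below, Hessian comparison shows that $\Hess\varrho^2$
is uniformly positive definite. For small $\varrho$ we have
$|V|-|dp(V)|=O(|z|^2+|dz(V)|^2)$ and
\[
\Hess\varrho^2(V,V)=2|dz(V)|^2-2\sec(\pl_p,z)|z|^2dp(V)^2
+O\big(|z|^2|dz(V)|+|z|^3\big).
\]
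This proves \eqref{hess}.

Along $\sigma$, put $E=\varrho^2+|\dot\sigma|-|\dot p|\geq\varrho^2$. Then
\[
\frac{d^2}{dt^2}\varrho^2\geq cE-C\varrho|\nabla f|
\geq\frac c2E-C|\nabla f|^2.
\]
The first derivative of $\varrho^2$ is $O(\varrho)$, hence bounded, so $E$ is
integrable. As $\varrho$ is Lipschitz, it tends to zero at both ends. Integrating
over $\rr$ now gives $\int E\leq C\int_\gamma|\nabla f|^2$. Since $E$ is
uniformly Lipschitz, it is uniformly small when the height is large. So $\dot p$
does not vanish, and it is positive because $p(t)-t$ is bounded. This gives
\eqref{pdot}.

Let $\xi$ be the forward endpoint of $\gamma$. By \eqref{param}, \eqref{escape}
and the Lipschitz continuity of $\psi$,
\begin{equation}\label{shift}
\lim_{t\to\infty}(t-p(t))
=\lim_{t\to\infty}\big(b'_\xi(\sigma(t))-b_\xi(\gamma(t))\big)
=\lim_{t\to\infty}\big(b'_\xi(\psi(c_\xi(t)))+t\big).
\end{equation}
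The same holds at the other end. Under (c) we get $\int(\dot p-1)\,dt=0$, and
\eqref{quad} follows.
\end{proof}

Step 1 of the next proof is the argument of Bourdon \cite{Bo}, with error terms.

\begin{prop}\label{start}
There is an approximate isometry of some order $\tau_0>0$.
\end{prop}

\begin{proof}
\emph{Step 1: a rough map.} Let $R=r(x)$ be large. For admissible $v\in S_xM$,
let $v_\pm$ be the endpoints of $\gamma_v$, and put $y_v=\hat\gamma_v(0)$. We
show that
\begin{equation}\label{meet}
d'(y_v,y_w)\leq Ce^{-cR}\quad\text{for all admissible }v,w\in S_xM.
\end{equation}

Suppose first that $v,w$ span a real plane and make an angle $\vartheta$. Define
\[
\Pi(\xi,\zeta)=\exp\big(\ell(\xi,\zeta)-b_\xi(x)-b_\zeta(x)\big)\leq1.
\]
With $L$ as in Lemma~\ref{compare}, \eqref{buse} gives
$\Pi(v_+,w_+)\leq\exp(d(\gamma_v(L),\gamma_w(L))-2L)$. In the model, the distance
$d_0$ between these two points satisfies
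$\sinh(d_0/2)=\sinh L\sin(\vartheta/2)$. Hence
$\Pi(v_+,w_+)\leq\sin^2(\vartheta/2)+C\eps$, where $\eps=e^{-cR}$. The same
estimate for $\pm v$ and $\pm w$ yields
\begin{equation}\label{upper}
\Pi(v_+,\zeta)+\Pi(v_-,\zeta)\leq1+C\eps,\qquad\zeta=w_\pm.
\end{equation}

Put $m(\zeta)=b'_\zeta(y_v)-b_\zeta(x)$, and let $\Pi'$ be the analogue of $\Pi$
in $M'$ with base point $y_v$. By \eqref{param},
$\Pi'(v_\pm,\zeta)=e^{-m(\zeta)}\Pi(v_\pm,\zeta)$. We have
$\ell'(v_+,w_+)=\ell(v_+,w_+)\leq-2R+C$. So for large $T$, the segment from
$\hat\gamma_v(T)$ to $\hat\gamma_w(T)$ has height at least $R-C$. By \eqref{CB}
and Lemma~\ref{minim}, triangles with vertices on
$\hat\gamma_v\cup\hat\gamma_w$ are CAT$(-k^2)$, with $k=1-C\eps$.

Consider the two triangles with vertices $y_v$, $\hat\gamma_v(\pm T)$ and a point
of $\hat\gamma_w$ tending to $\zeta$. Their angles $\alpha_\pm$ at $y_v$ add up
to $\pi$. In the limit, the hyperbolic law of cosines gives
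$\sin^2(\alpha_\pm/2)\leq\Pi'(v_\pm,\zeta)^k$. Together with \eqref{upper}, this
implies
\[
1\leq e^{-km(\zeta)}\big(\Pi(v_+,\zeta)^k+\Pi(v_-,\zeta)^k\big)
\leq e^{-km(\zeta)}(1+C\eps).
\]
Thus $m(w_\pm)\leq C\eps$. But $m(w_+)+m(w_-)\geq0$ by \eqref{buse}, so
$|m(w_\pm)|\leq C\eps$. Comparison for the triangle with vertices $y_v$ and
$\hat\gamma_w(\pm T)$ gives, as $T\to\infty$,
\[
\cosh\big(k\,d'(y_v,\hat\gamma_w)\big)\leq e^{k(m(w_+)+m(w_-))/2}.
\]
So $y_v$ is within $C\sqrt\eps$ of some point $\hat\gamma_w(t)$. Evaluating
$b'_{w_+}$ shows that $|t|\leq C\sqrt\eps$. This proves \eqref{meet} for such
$v,w$.

For the general case, fix one of the lines $\Lambda$ of Section~\ref{model}. All
unit vectors in $\Lambda\cup\Lambda^\perp$ are admissible, by \eqref{Lambda}. A
vector of $\Lambda$ and a vector of $\Lambda^\perp$ span a real plane, and any
other vector spans a real plane with its component in $\Lambda$. So any two
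admissible vectors are linked by at most four pairs of the kind just treated.
This proves \eqref{meet}.

Let $\psi_0(x)=y_v$ for any choice of admissible $v$. Since $\hat\gamma$ is
minimizing,
\begin{equation}\label{almost}
d'(\psi_0(y),\psi_0(z))=d(y,z)+O(e^{-cr(y)})
\quad\text{if $[y,z]$ is admissible.}
\end{equation}
The map $\psi_0$ satisfies (a). Indeed, let $x=c_\xi(R)$. Then $y_v$ is at bounded
distance from $c'_{v_+}(R)$. If $v_+\neq\xi$, we have $\ell(\xi,v_+)\leq-2R+C$ by
\eqref{buse}, and \eqref{close} applies in $M'$.

\emph{Step 2: smoothing.} Take $p_i$ as in \eqref{pi}. By \eqref{almost}, the
directions from $\psi_0(x)$ to the points $\psi_0(p_i)$ are almost orthonormal,
provided $\lambda$ was chosen small. So the functions $d'(\cdot,\psi_0(p_i))$ are
coordinates, with uniform bounds, on a ball of fixed radius around $\psi_0(x)$.
Every $z\in B(x,\lambda')$ is joined to $x$ by two admissible segments of total
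length $O(\lambda')$. Hence $\psi_0(z)$ lies in this ball if $\lambda'$ is small.
Define $\psi_x$ on $B(x,\lambda')$ by
\[
d'(\psi_x(z),\psi_0(p_i))=d(z,p_i),\qquad1\leq i\leq n.
\]
This is a diffeomorphism onto its image, with uniform bounds on all derivatives
of it and of its inverse. By \eqref{almost}, $d'(\psi_x,\psi_0)=O(e^{-cr})$.

Glue the maps $\psi_x$ by a uniform partition of unity and the Riemannian center
of mass \cite{Ka}. The resulting map $\psi$ has bounded derivatives and satisfies
$d'(\psi,\psi_0)=O(e^{-cr})$, which gives (a). By interpolation, $\psi$ is
$C^1$-close to $\psi_x$. So $\psi^*g'$ is a metric uniformly equivalent to $g$,
with bounded derivatives.

For $p$ in a neighborhood of $p_1$ of fixed size, the function
$z\mapsto d'(\psi(z),\psi_0(p))-d(z,p)$ is $O(e^{-cr})$ near $x$, and it has
bounded derivatives. Its differential at $x$ is therefore $O(e^{-cr/2})$. The
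differential of the first term has norm one for $\psi^*g'$. As $p$ varies, the
differential of $d(\cdot,p)$ covers a cap of fixed size in the unit cosphere of
$g$. It follows that $|\psi^*g'-g|=O(e^{-cr/2})$. Interpolation gives (b), with
$\tau_0=c/4$.

\emph{Step 3: condition (c).} Let $\gamma$ be a short geodesic with forward
endpoint $\xi$, large height $R$ and lowest point $\gamma(0)$. The vector
$\dot\gamma(0)$ is admissible, so $|p(0)|\leq Ce^{-cR}$ in Lemma~\ref{shadow}. By
\eqref{pdot}, the limit in \eqref{shift} exists and is $O(e^{-cR})$. This limit
depends only on $\xi$, and $\xi$ is the endpoint of short geodesics of
arbitrarily large height. So the limit is zero.
\end{proof}

\subsection{Determination to infinite order}

\begin{prop}\label{infinite}
There is an approximate isometry $\psi$ of order $\infty$ such that $\psi^*g'-g$
is in normal gauge.
\end{prop}

\begin{proof}
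Let $\psi_j$ have order $\tau_j\geq\tau_0$, and put $f_j=\psi_j^*g'-g$. By
\eqref{quad}, $If_j=O(e^{-2\tau_jR})$ on short geodesics of large height $R$.
Proposition~\ref{gain} gives $q_j\in\cO_{\tau_j}$ with
$f_j-Dq_j\in\cO_{\tau_j+c_0}$. Cut $q_j$ off to $\{r\geq R_j\}$, and set
\[
\psi_{j+1}(x)=\psi_j\big(\exp_x(-\tfrac12q_j^\sharp)\big).
\]
Then $f_{j+1}=f_j-Dq_j$ modulo $\cO_{2\tau_j}$, and (a) and (c) persist. So
$\psi_{j+1}$ has order $\tau_{j+1}=\tau_j+\min(c_0,\tau_0)$.

Start from the map of Proposition~\ref{start}. Choose $R_j\to\infty$ so fast that
\[
d'(\psi_{j+1},\psi_j)\leq2^{-j}e^{-\tau_0r/2},\qquad
|\nabla^k(f_{j+1}-f_j)|\leq2^{-j}e^{-\tau_jr/2}\quad(k\leq j).
\]
The sequence is locally stationary. Its limit $\psi$ is an approximate isometry
of order $\infty$.

It remains to fix the gauge. Let $\tilde g$ be a metric on $M$ equal to
$\psi^*g'$ near infinity. Let $\Phi_t,\tilde\Phi_t$ be the geodesic flows of
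$g,\tilde g$ on $TM$, with generators $X,\tilde X$. Put
$W_T(x)=\tilde\Phi_{-T}\Phi_T(Z(x))$, so that
\[
\pl_TW_T(x)=d\tilde\Phi_{-T}\big((X-\tilde X)(\Phi_T(Z(x)))\big).
\]
On vectors of bounded length, the derivatives of order $k$ of both flows are
$O(e^{C_kT})$. At $\Phi_T(Z(x))$, the field $X-\tilde X$ and its derivatives are
$O(e^{-m(r(x)+T)})$ for every $m$. So $W_T$ converges to a smooth map $W$, which
differs from $Z$ by $O(e^{-mr})$ in every $C^k$ norm and for every $m$.

Let $\chi(x)$ be the base point of $W(x)$. Then $\chi^*\tilde g-g\in\cO_\infty$.
Since $W(c_\xi(t+s))=\tilde\Phi_sW(c_\xi(t))$, the rays $c_\xi$ are geodesics of
$\chi^*\tilde g$ near infinity. So $\chi^*\tilde g(Z,Z)$ is constant along each
ray, and it equals its limit $1$. By the Gauss lemma,
$\chi^*\tilde g(Z,\pl_{Y^j})$ is then constant along each ray. Its limit is zero,
because $|\pl_{Y^j}|$ grows at most exponentially. Thus $\psi\circ\chi$ is the
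required map.
\end{proof}

\subsection{Unique continuation from infinity}

\begin{proof}[Proof of Theorem~\ref{local}]
Take $\psi$ from Proposition~\ref{infinite}. Fix a large $R_1$. Let $f$ be
$\psi^*g'-g$, multiplied by a cutoff that vanishes for $r\leq R_1-1$ and equals
$1$ for $r\geq R_1$. Put $\mu(R)=\sup_{r\geq R}|f|$.

Let $R\geq R_1$. By interpolation, $|f|+|\nabla f|\leq C\mu(R)^{0.95}$ on
$\{r\geq R\}$. We also have $|f|+|\nabla f|\leq Ce^{-r}$. Use the first bound to
the power $1.9$ and the second to the power $0.1$ in \eqref{quad}. This gives
$|If|\leq C\mu(R)^{1.8}$ on $\Sigma\cap\{r\geq R\}$.

All derivatives of $If$ on $\Sigma$ are bounded, since $f\in\cO_\infty$ and the
derivatives of the geodesic flow grow at most exponentially. Interpolation on
$\Sigma\cap\{r\geq R\}$ gives, with $k=n+5$,
\[
\sum_{j\leq k}|\nabla^jIf|\leq C\mu(R)^{3/2}\quad\text{on }\Sigma\cap\{r\geq R\}.
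\]
The number $\mathcal M(\tau)=\sup_{R\geq R_1}e^{\tau R}\mu(R)$ is finite for
every $\tau$. By Proposition~\ref{carleman}, for $\tau\geq\tau_1$,
\begin{equation}\label{rec}
\mathcal M(\tau)\leq C\tau^{1/2}\Big(e^{\tau R_1}
+\mathcal M(2\tau/3)^{3/2}\Big),
\end{equation}
with $C\geq1$ independent of $\tau$. Put
$\rho(\tau)=\max(R_1,\tau^{-1}\log\mathcal M(\tau))$. Then \eqref{rec} implies
\[
\rho(\tau)\leq\rho(2\tau/3)+\tau^{-1}\log(2C\tau^{1/2}).
\]
The last term is summable along the sequence $\tau=(3/2)^j\tau_1$. So $\rho$ is
bounded along this sequence, say by $R_2$. Thus $\mu(R)\leq e^{\tau(R_2-R)}$ for
arbitrarily large $\tau$, and $\psi^*g'=g$ on $\{r>R_2\}$.

It remains to see that $\psi$ is a diffeomorphism between neighborhoods of
infinity. Suppose that $\psi(x)=\psi(y)$, where $x=c_\xi(s)$, $y=c_\eta(t)$ and
$s,t$ are large. By (a), $|s-t|\leq C$, and either $\xi=\eta$ or
$\ell'(\xi,\eta)\leq-2s+C$. In the latter case $\xi$ and $\eta$ are close, so
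$\ell(\xi,\eta)$ satisfies the same bound. In both cases $d(x,y)\leq C$, by
\eqref{close}. The image of $[x,y]$ is then a geodesic of large height, so it is
minimizing. Hence $x=y$.

Finally, $r'\circ\psi-r$ is bounded. For large $R$, the set
$\psi(\{r>R\})\cap\{r'>R+C\}$ is therefore open and closed in $\{r'>R+C\}$. By
(a) it meets every component, so it is the whole set. Condition (a) also says
that $\psi$ induces $\phi$.
\end{proof}

\section{Global rigidity}

We use the following theorem of Stefanov--Uhlmann--Vasy
\cite[Cor.~1.1(a)]{SUV2}. \emph{Let $(B,g)$ be compact and simply connected, of
dimension at least $3$, with non-positive curvature and strictly convex boundary.
Let $g_1$ be a metric on $B$ with strictly convex boundary and the same lens
data. Then $g$ and $g_1$ are isometric by a map fixing $\pl B$ pointwise.}

\begin{proof}[Proof of Theorem~\ref{global}]
We keep the normalization of Section 4, so that now $\ell'=\ell$ everywhere. Let
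$\psi$ be the isometry near infinity constructed above. For large $R$, set
\[
B=\{r\leq R\},\qquad B'=M'\setminus\psi(\{r>R\}).
\]
These are compact domains with strictly convex boundaries, and
$\pl B'=\psi(\pl B)$. A geodesic that leaves either domain does not return. The
domain $B$ is convex, and so it is simply connected.

Consider a ray that leaves $B$ at $y$ and has endpoint $\xi$. Both this ray and
its image under $\psi$ are minimizing. So $b'_\xi\circ\psi-b_\xi$ is constant
along it, and (c) gives
\begin{equation}\label{bb}
b'_\xi(\psi(y))=b_\xi(y).
\end{equation}

We claim that $d'(\psi(x),\psi(y))=d(x,y)$ for $x,y\in\pl B$. Let $x\ne y$, and
let $\gamma$ be the complete geodesic passing through $x$ and then $y$, with
endpoints $\eta$ and $\xi$. It is minimizing. It is the only geodesic from $\eta$
to $\xi$, since the distance to $\gamma$ is convex. By \eqref{buse} and
\eqref{bb},
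\[
b_\eta(x)+d(x,y)+b_\xi(y)=\ell(\xi,\eta)
\leq b_\eta(x)+d'(\psi(x),\psi(y))+b_\xi(y).
\]
This proves the inequality $d'\geq d$ for all pairs of points of $\pl B$.

Now take a minimizing geodesic from $\eta$ to $\xi$ in $M'$. It meets the
interior of $B'$, as otherwise its preimage would be a second geodesic from
$\eta$ to $\xi$ in $M$. Let it enter at $\psi(x_1)$ and leave at $\psi(y_1)$.
Then
\[
\ell(\xi,\eta)=b_\eta(x_1)+d'(\psi(x_1),\psi(y_1))+b_\xi(y_1)
\geq b_\eta(x_1)+d(x_1,y_1)+b_\xi(y_1)\geq\ell(\xi,\eta).
\]
Equality holds throughout. So the path in $M$ formed by the ray from $\eta$ to
$x_1$, the segment $[x_1,y_1]$ and the ray from $y_1$ to $\xi$ is minimizing, and
it must be $\gamma$. Hence $x_1=x$ and $y_1=y$, which proves the claim.

The function $d$ is smooth on $\pl B\times\pl B$ away from the diagonal. By the
first variation formula, the end velocities of a minimizing segment from
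$\psi(x)$ to $\psi(y)$ are the images under $d\psi$ of those of $[x,y]$. So
$\psi$ identifies the lens data of $B$ and $B'$.

Fix $p\notin B$. Every geodesic of $M'$ through $\psi(p)$ agrees outside $B'$ with
the image of a geodesic through $p$, with the same parameter. The claim holds for
every large $R$, so all these geodesics are minimizing. Therefore
\[
\Theta=\exp'_{\psi(p)}\circ\,d\psi_p\circ\exp_p^{-1}
\]
is a diffeomorphism $M\to M'$, equal to $\psi$ outside the interior of $B$. The
metrics $g$ and $\Theta^*g'$ on $B$ have the same lens data. The theorem quoted
above gives an isometry $B\to B'$ that agrees with $\psi$ on $\pl B$. Together
with $\psi$, it defines a length-preserving homeomorphism $M\to M'$. This is a
smooth isometry by the Myers--Steenrod theorem, and it induces $\phi$.
\end{proof}

\end{document}
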